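\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=20truemm, left=20truemm, right=20truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\kp}{\mathbin{\hat{\otimes}}}

\title{Ergodic actions on Kirchberg algebras from a split extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the theorem of Matsumoto and Sogabe that every unital nuclear subalgebra of a unital Kirchberg algebra is, after a change of embedding within its KK-class, the fixed point algebra of an outer action of any given countably infinite group.
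Their use of Ext-groups and exact triangles is replaced by one explicit split extension, obtained by gluing two Toeplitz algebras.
The same proof realizes the equivariant KK-class of every action of such a group on a unital Kirchberg algebra by an ergodic action with a unique invariant state, with no amenability assumption.
\end{abstract}

\section{Introduction}
An action $\gamma$ of a group $G$ on a unital C*-algebra $A$ is ergodic if its fixed point algebra $A^\gamma$ consists of the scalars.
Such actions are abundant in the von Neumann algebra setting (see \cite{MV}).
For Kirchberg algebras, there are examples on Cuntz algebras \cite{CE}, and Y. Suzuki \cite{Sz} showed that fixed point algebras can be far from nuclear.
A general realization theorem was obtained by K. Matsumoto and T. Sogabe.

\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{original}
Suppose that $G$ is a countably infinite discrete group and that $\iota_0 : B\hookrightarrow A$ is a unital embedding of a unital separable nuclear C*-algebra into a unital Kirchberg algebra.
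Then one can find an action $\gamma : G\curvearrowright A$ and a unital embedding $\iota_1 : B\hookrightarrow A$ such that
\begin{enumerate}
\item $KK(\iota_1)=KK(\iota_0)$,
\item $A^\gamma=\iota_1(B)$, and this subalgebra is the range of a $G$-equivariant conditional expectation,
\item $\gamma$ is pointwise outer and $(A,\gamma)\sim_{KK^G}(A,\id)$.
\end{enumerate}
The case $B=\C$ gives an ergodic action on $A$ with an invariant state.
\end{thm}

Their proof, the only earlier one known to us, has two steps.
The first places $B$ as a corner $pEp$ in an algebra $E$ which is KK-equivalent to $A$.
To find $E$, they replace the suspended mapping cone of $\iota_0$ by a unital algebra, realize a KK-class by a Busby invariant, modify the extension so that it has an approximate unit of projections, and compare exact triangles.
The second step applies the Pimsner construction \cite{P, Kum, Mey} to $E$ and cuts the result by $p$.

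We keep this plan and simplify both steps.
The main observation is that one can take
\[E=\{(x,y)\in (A\otimes\T_0)\oplus(B\otimes\T_0)\;|\; x-y\in A\otimes\K\},\]
where $\T_0$ is the KK-contractible ideal of codimension one in the Toeplitz algebra.
This is a \emph{split} extension of $B\otimes \T_0$ by $A\otimes\K$, so its KK-theory can be read off at once.
In the second step, one limit formula (Lemma \ref{limit}) gives simplicity, pure infiniteness and outerness.
It replaces Kumjian's theorem, the inductive limit argument and the gauge action argument of \cite[Sec. 4.1]{MS}.
Apart from formal properties of $KK^G$ and standard facts on nuclearity and pure infiniteness, we use only Pimsner's KK-equivalence and the Kirchberg--Phillips theorem, both of which are also used in \cite{MS}.

The formula for $E$ respects group actions on $A$ and $B$.
We therefore prove the following statement, which contains Theorem \ref{original} as the case of trivial actions.
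Here $F : KK^G\to KK$ is the forgetful functor.

\begin{thm}\label{main}
Let $G$ be a countably infinite discrete group.
Let $\iota_0 : (B,\beta)\hookrightarrow (A,\alpha)$ be a unital equivariant embedding of a unital separable nuclear $G$-algebra into a unital Kirchberg $G$-algebra.
Then there are an action $\gamma : G\curvearrowright A$, a unital equivariant embedding $\iota_1 : (B,\beta)\hookrightarrow(A,\gamma)$ and a $KK^G$-equivalence $k$ from $(A,\alpha)$ to $(A,\gamma)$ such that
\begin{enumerate}
\item $F(k)=KK(\id_A)$ and $KK^G(\iota_0)\kp k=KK^G(\iota_1)$,
\item $A^\gamma=\iota_1(B^\beta)$, and there is a $\gamma$-equivariant conditional expectation $\Phi : A\to\iota_1(B)$ with $\omega\circ\Phi=\omega$ for every $\gamma$-invariant state $\omega$,
\item $\gamma$ is pointwise outer.
\end{enumerate}
\end{thm}

Taking $B=\C$, we obtain the following.

\begin{cor}\label{erg}
For every action $\alpha$ of a countably infinite discrete group $G$ on a unital Kirchberg algebra $A$, there are an ergodic, pointwise outer action $\gamma$ on $A$ with exactly one invariant state and a $KK^G$-equivalence $k$ from $(A,\alpha)$ to $(A,\gamma)$ with $F(k)=KK(\id_A)$.
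\end{cor}

\begin{remark}
Corollary \ref{erg} contains the second theorem of Matsumoto and Sogabe \cite[Theorem 1.5]{MS}.
That theorem assumes $G$ amenable, and has a separate proof based on the Baum--Connes conjecture and the existence theorem of J. Gabe and G. Szab\'{o} \cite{GS}.
The ergodic cocycle perturbations of \cite[Corollaries 1.6, 1.7]{MS} follow from it by the classification theorem of \cite{GS}, and we have nothing to change in that deduction.
Uniqueness of the invariant state was obtained in \cite[Theorem 1.2]{MS2} for a single automorphism of a UCT Kirchberg algebra with finitely generated K-groups.
\end{remark}

\begin{remark}
The bimodule in Sec. \ref{pimsner}, the passage to a corner, and the device of translating finite subsets of $G$ are taken from \cite{MS}, which builds on \cite{Kum, Mey}.
Our proof of pure infiniteness is modelled on J. Cuntz's argument for $\mathcal{O}_\infty$ \cite{Cu1} and on the last steps of the proof of \cite[Theorem 2.8]{Kum}.
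The averaging in Lemma \ref{fix} is an elementary relative of the estimates for free shifts in \cite{AD}.
Gluing Toeplitz algebras is also an old idea: for $A=B=\C$, the unitization of $E$ is the Podle\'{s} sphere as described by A. J.-L. Sheu \cite{Sh}, and a similar pullback occurs in Cuntz's proof of Bott periodicity \cite{Cu2}.
No result of \cite{MS, MS2} is used in our proofs.
\end{remark}

\section{Preliminaries}
\subsection{Notation}
Throughout, $G$ is a countably infinite discrete group with unit $1_G$, and a $G$-algebra is a separable C*-algebra with an action of $G$.
An action is pointwise outer if every $g\neq 1_G$ acts by an outer automorphism.
Tensor products of C*-algebras are minimal, and inner products are linear in the second variable.

Let $V$ be the unilateral shift on $l^2(\mathbb{N})$, and let $\T:=C^*(V)$ be the Toeplitz algebra.
We write $\T_0$ for the kernel of the character of $\T$ sending $V$ to $1$.
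The nuclear algebra $\T_0$ contains the compact operators $\K$ as an ideal, and $e:=1-VV^*\in\K$ is a rank one projection.
The group $G$ acts trivially on $\T$.

Let $E$ be a $G$-algebra.
By a $G$-bimodule over $E$ we mean a full, countably generated Hilbert $E$-module $X$ with a faithful non-degenerate left action of $E$ by adjointable operators and a compatible action of $G$.
Its Toeplitz--Pimsner algebra $\T_X$ acts on the Fock module
\[\mathcal{F}(X):=E\Omega\oplus X\oplus (X\otimes_EX)\oplus\cdots,\]
where $E\Omega$ is a copy of $E$.
It is generated by $E$ and the creation operators $T_\zeta$, $\zeta\in X$, which satisfy
\begin{equation}\label{rel}
T_\zeta^*T_{\zeta'}=\langle\zeta,\zeta'\rangle,\qquad aT_\zeta b=T_{a\zeta b}\qquad (a,b\in E).
\end{equation}
The action on $E$ extends to an action $\Gamma$ on $\T_X$ with $\Gamma_g(T_\zeta)=T_{g\cdot\zeta}$.
Compression to $E\Omega$ is an equivariant conditional expectation $P:\T_X\to E$.
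It vanishes on the products
\begin{equation}\label{words}
T_{\zeta_1}\cdots T_{\zeta_m}T_{\zeta'_1}^*\cdots T_{\zeta'_n}^*,\qquad m+n\geq 1,
\end{equation}
and by \eqref{rel} these products together with $E$ span a dense subspace of $\T_X$.

\subsection{KK-groups}
We write $\kp$ for the Kasparov product, with the first morphism on the left.
We need three standard properties of $KK^G$ (see \cite{Kas, Thom}), in which all maps are equivariant $*$-homomorphisms between $G$-algebras.
\begin{description}
\item[(K1)] If $\varphi$ and $\psi$ have orthogonal ranges, then $KK^G(\varphi+\psi)=KK^G(\varphi)+KK^G(\psi)$.
\item[(K2)] If $q$ is a full invariant projection in the multiplier algebra of $C$, then the inclusion $qCq\subset C$ is a $KK^G$-equivalence. (Its class is that of the imprimitivity bimodule $qC$.)
\item[(K3)] If $0\to J\xrightarrow{l} C\to Q\to 0$ is split by $s:Q\to C$, then $KK^G(l)$ and $KK^G(s)$ identify $C$ with $J\oplus Q$ in $KK^G$.
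Thus $l$ is a $KK^G$-equivalence if and only if $Q\sim_{KK^G}0$, and $s$ is one if and only if $J\sim_{KK^G}0$.
\end{description}

\begin{thm}[{\cite[Theorem 4.4, Remark 4.10 (2)]{P}, see also \cite[Sec. 2]{Mey}}]\label{Pim}
For a $G$-bimodule $X$ over a $G$-algebra $E$, the inclusion $E\subset\T_X$ is a $KK^G$-equivalence.
\end{thm}

We also recall that $\T_X$ is nuclear whenever $E$ is nuclear \cite[Theorem 7.2]{Kat}.

The bimodule $X=B$ over a $G$-algebra $B$ has $\T_X=B\otimes\T$.
The inclusion $B\subset B\otimes\T$ splits the extension $0\to B\otimes\T_0\to B\otimes\T\to B\to0$.
So Theorem \ref{Pim} and (K3) give Cuntz's form of Bott periodicity \cite{Cu2}:
\begin{equation}\label{bott}
B\otimes\T_0\sim_{KK^G}0.
\end{equation}

\subsection{Kirchberg algebras}
A Kirchberg algebra is a separable nuclear C*-algebra which is simple and purely infinite; the UCT plays no role here.
A unital C*-algebra $D\neq\C$ is simple and purely infinite if and only if for every non-zero positive $x\in D$ there is $z\in D$ with $z^*xz=1_D$ (see \cite[Sec. 4.1]{Ro}).

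\begin{thm}[{Kirchberg--Phillips, see \cite{Ph}, \cite[Theorem 8.4.1]{Ro}}]\label{KP}
If $A$ and $D$ are unital Kirchberg algebras, then every invertible $\kappa\in KK(A,D)$ with $[1_A]_0\kp\kappa=[1_D]_0$ is the class of an isomorphism $A\to D$.
\end{thm}

\section{Idea of Construction}
This section motivates the definition of $E$ in the case $B=\C$, and it is not needed for the proofs.
The Pimsner construction enlarges $E$, without changing its KK-class, to a simple purely infinite algebra in which $G$ fixes nothing outside $E$.
Following \cite[Sec. 3]{MS}, one therefore looks for an algebra $E\sim_{KK}A$ in which $[1_A]_0$ is represented by a projection $p$ with $pEp=\C p$.

Start from $(A\otimes\K)\oplus\K$ and its projections $q=(1_A\otimes e,0)$ and $p=(0,e)$.
The projection $p$ is minimal, but its summand adds an unwanted copy of $\mathbb{Z}$ to $K_0$.
Now adjoin $W-1$, where $W$ is the isometry $(1_A\otimes V,V)$.
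The resulting algebra is $E$.
Since $1-WW^*=p+q$, we have imposed the relation $[p]_0=-[q]_0$, which removes the extra copy of $\mathbb{Z}$, and $p$ is still minimal.
The sign does no harm, because the negative of a KK-equivalence is again a KK-equivalence.

\section{Proof of Theorem \ref{main}}
Let $\iota_0:(B,\beta)\hookrightarrow(A,\alpha)$ be as in Theorem \ref{main}.

\subsection{Finding a split extension}
\begin{lem}\label{corner}
There are a nuclear $G$-algebra $E$, an equivariant embedding $j:B\to E$ and a $KK^G$-equivalence $k_1$ from $(A,\alpha)$ to $E$ such that, with $p:=j(1_B)$,
\[pEp=j(B),\qquad KK^G(\iota_0)\kp k_1=KK^G(j).\]
\end{lem}
\begin{proof}
Regard $B$ as a subalgebra of $A$ via $\iota_0$.
Since $A\otimes\K$ is an ideal of $A\otimes\T_0$, the set
\[E:=\{(x,y)\in (A\otimes\T_0)\oplus(B\otimes\T_0)\;|\; x-y\in A\otimes\K\}\]
is a C*-algebra, and it is invariant under $(\alpha\otimes\id)\oplus(\beta\otimes\id)$.
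The equivariant extension
\[0\longrightarrow A\otimes\K\xrightarrow{\;x\mapsto(x,0)\;}E\xrightarrow{\;(x,y)\mapsto y\;}B\otimes\T_0\longrightarrow0\]
shows that $E$ is separable and nuclear, and it is split by $\Delta(y):=(y,y)$.
Define equivariant embeddings $i:A\to E$ and $j:B\to E$ by
\[i(a):=(a\otimes e,0),\qquad j(b):=(0,b\otimes e).\]
As $e\T_0e=\C e$, we have $pEp=j(B)$.
By \eqref{bott}, (K3) and (K2), the map $i$ is a $KK^G$-equivalence.
The maps $i\circ\iota_0$ and $j$ have orthogonal ranges, and their sum $b\mapsto\Delta(b\otimes e)$ factors through $B\otimes\T_0$.
Hence (K1) and \eqref{bott} give
\[KK^G(i\circ\iota_0)+KK^G(j)=0,\]
and we take $k_1:=-KK^G(i)$.
\end{proof}

\subsection{Pimsner construction for Theorem \ref{main}}\label{pimsner}
Let $E$ and $p$ be as in Lemma \ref{corner}; note that $p$ is non-zero and $G$-invariant.
Represent $E$ faithfully and non-degenerately on a separable Hilbert space $H$ so that the action is implemented by a unitary representation $U$ of $G$ (for instance, take a regular covariant representation).
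Consider the $G$-bimodule $X:=H\otimes l^2(G)\otimes E$ with
\[a(\xi\otimes\delta_h\otimes c)b:=a\xi\otimes\delta_h\otimes cb,\qquad
g\cdot(\xi\otimes\delta_h\otimes c):=U_g\xi\otimes\delta_{gh}\otimes (g\cdot c),\]
and put
\[D:=p\T_Xp.\]
This is a $\Gamma$-invariant subalgebra with unit $p$, and $P$ restricts to an equivariant conditional expectation $D\to pEp$.

For $\Lambda\subset G$, we say that $w\in\T_X$ is \emph{supported in $\Lambda$} if $w$ or $w^*$ has the form $T_\zeta y$ with $\zeta\in H\otimes l^2(\Lambda)\otimes E$ and $y\in\T_X+\C1$.
The bounded map $\id-P$ kills $E$ and fixes the products \eqref{words}, and the vectors with finite support in $G$ are dense in $X$.
Hence, for every $x\in\T_X$ and $\epsilon>0$, there are a finite set $\Lambda\subset G$ and elements $w_1,\dots,w_m$ supported in $\Lambda$ with
\begin{equation}\label{approx}
\|x-P(x)-(w_1+\dots+w_m)\|<\epsilon.
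\end{equation}

For $\xi\in H$ and $h\in G$, put $t_{\xi,h}:=T_{\xi\otimes\delta_h\otimes p}$.
Then
\[\|t_{\xi,h}\|=\|\xi\|,\qquad t_{\xi,h}p=t_{\xi,h},\qquad pt_{\xi,h}=t_{p\xi,h},\qquad\Gamma_g(t_{\xi,h})=t_{U_g\xi,gh}.\]
Fix a unit vector $\xi_0\in pH$.
The elements $s_h:=t_{\xi_0,h}$, $h\in G$, are isometries of $D$ with mutually orthogonal ranges.
Below, $h\to\infty$ means that $h$ leaves every finite subset of the infinite group $G$.

\begin{lem}\label{limit}
For $x\in\T_X$, $\xi,\eta\in H$ and $g\in G$, we have, in norm,
\[\lim_{h\to\infty}t_{\eta,gh}^*\,x\,t_{\xi,h}=
\begin{cases}\langle\eta,P(x)\xi\rangle\, p& (g=1_G),\\ 0& (g\neq 1_G).\end{cases}\]
\end{lem}
\begin{proof}
By \eqref{rel}, the element $t_{\eta,gh}^*P(x)t_{\xi,h}$ equals the right hand side for every $h$.
If $w$ is supported in $\Lambda$ and $h,gh\notin\Lambda$, then \eqref{rel} gives $t_{\eta,gh}^*wt_{\xi,h}=0$.
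Now apply \eqref{approx}.
\end{proof}

\begin{lem}\label{kir}
The algebra $D$ is a unital Kirchberg algebra, and the inclusion $D\subset\T_X$ is a $KK^G$-equivalence.
\end{lem}
\begin{proof}
As a corner of $\T_X$, the algebra $D$ is separable and nuclear.
It contains the isometries $s_h$, so $D\neq\C$.
Let $x\in D$ be positive and non-zero.
The vectors $y(a\Omega)$ with $y\in\T_X$ and $a\in E$ span a dense subspace of $\mathcal{F}(X)$, so $x^{1/2}$ does not annihilate all of them.
Since
\[\langle y(a\Omega),xy(a\Omega)\rangle=a^*P(y^*xy)a,\]
there is $y\in\T_X$ with $P(y^*xy)\neq0$.
Choose $\xi\in H$ with $\langle\xi,P(y^*xy)\xi\rangle=1$, and put $z_h:=pyt_{\xi,h}\in D$.
Lemma \ref{limit} gives $z_h^*xz_h\to p$.
Thus $z_h^*xz_h$ is invertible in $D$ for some $h$, and $z:=z_h(z_h^*xz_h)^{-1/2}$ satisfies $z^*xz=p$.
So $D$ is simple and purely infinite.

For $a\in E$ and $\zeta=\xi_0\otimes\delta_{1_G}\otimes a$, we have $T_\zeta^*pT_\zeta=a^*a$.
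The closed ideal of $\T_X$ generated by $p$ therefore contains $E$, and by \eqref{rel} it contains all creation operators.
Hence $p$ is full, and (K2) applies.
\end{proof}

\begin{lem}\label{out}
The action $\Gamma$ is pointwise outer on $D$.
\end{lem}
\begin{proof}
Suppose that $\Gamma_g|_D=\ad v$ for some $g\neq1_G$ and some unitary $v\in D$.
Then $vs_h=\Gamma_g(s_h)v$ for all $h$, and Lemma \ref{limit} gives
\[v=\Gamma_g(s_h)^*vs_h=t_{U_g\xi_0,gh}^*\,v\,t_{\xi_0,h}\to0\qquad(h\to\infty),\]
which is absurd.
\end{proof}

\begin{lem}\label{fix}
We have $D^\Gamma=(pEp)^\Gamma$, and every $\Gamma$-invariant state $\omega$ of $D$ satisfies $\omega\circ P=\omega$.
\end{lem}
\begin{proof}
Let $x\in D$ and $\epsilon>0$, and take $\Lambda$ and $w_1,\dots,w_m$ as in \eqref{approx}.
As $G$ is infinite, there are $g_1,g_2,\ldots\in G$ such that the sets $g_r\Lambda$ are mutually disjoint.
If $w=T_\zeta y$ with $\zeta\in H\otimes l^2(\Lambda)\otimes E$, then $\Gamma_{g_r}(w)^*\Gamma_{g_{r'}}(w)=0$ for $r\neq r'$.
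The C*-identity then gives $\|\sum_{r=1}^n\Gamma_{g_r}(w)\|\leq\sqrt{n}\,\|w\|$, and the same bound holds for $w^*$.
So, for large $n$,
\[\Big\|\frac1n\sum_{r=1}^n\Gamma_{g_r}(x-P(x))\Big\|\leq\epsilon+\frac{\|w_1\|+\dots+\|w_m\|}{\sqrt n}<2\epsilon.\]
For an invariant state $\omega$, this gives $|\omega(x-P(x))|<2\epsilon$.
If $x$ is fixed by $\Gamma$, then so is $x-P(x)$, and we get $\|x-P(x)\|<2\epsilon$.
Since $\epsilon$ is arbitrary, both claims follow.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{corner}, Theorem \ref{Pim} and Lemma \ref{kir},
\[k_2:=k_1\kp KK^G(E\subset\T_X)\kp KK^G(D\subset\T_X)^{-1}\]
is a $KK^G$-equivalence from $(A,\alpha)$ to $(D,\Gamma)$.
Let $j_D:B\to D$ be the map $j$, regarded as a unital embedding into $D$.
Since $j$ and $j_D$ agree as maps into $\T_X$, Lemma \ref{corner} gives
\[KK^G(\iota_0)\kp k_2=KK^G(j_D).\]
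Both $\iota_0$ and $j_D$ are unital, so $[1_A]_0\kp F(k_2)=[1_D]_0$.
By Lemma \ref{kir} and Theorem \ref{KP}, there is an isomorphism $\theta:A\to D$ with $KK(\theta)=F(k_2)$.
Put
\[\gamma_g:=\theta^{-1}\circ\Gamma_g\circ\theta,\quad \iota_1:=\theta^{-1}\circ j_D,\quad \Phi:=\theta^{-1}\circ P\circ\theta,\quad k:=k_2\kp KK^G(\theta^{-1}),\]
where $\theta^{-1}$ is viewed as an equivariant isomorphism $(D,\Gamma)\to(A,\gamma)$.
Statement 1 holds by construction.
Statement 2 follows from Lemma \ref{fix} and $pEp=j(B)$, and statement 3 is Lemma \ref{out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{original} and Corollary \ref{erg}]
Apply Theorem \ref{main} with $\alpha$ and $\beta$ trivial.
Then $A^\gamma=\iota_1(B)$ is the range of $\Phi$, the action $\gamma$ is pointwise outer, and $k$ shows $(A,\id)\sim_{KK^G}(A,\gamma)$.
Applying $F$ to statement 1 gives $KK(\iota_0)=KK(\iota_1)$.
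This proves Theorem \ref{original}.
For Corollary \ref{erg}, take $B=\C$ and arbitrary $\alpha$.
Then $A^\gamma=\C1_A$, the expectation $\Phi$ is an invariant state, and statement 2 says that there is no other.
\end{proof}

\begin{remark}
For trivial $\alpha$ and $\beta$, we may take $U_g=1$.
Then $D$, $j_D$, $P$ and $F(k_2)$ involve $G$ only as a countably infinite index set.
So one embedding $\iota_1$ and one expectation $\Phi$ serve for all groups $G$, as in \cite[Remark 1.2]{MS}.
\end{remark}

\end{document}
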